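\documentclass[aps,pre,showpacs,amsmath]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_T}
\newcommand{\avv}[1]{\left\langle #1\right\rangle_{TT}}
\begin{document}

\title{Anomalous scaling of a passive magnetic field under arbitrary small-scale anisotropy: two-loop exponents and the exact onset of the dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inertial-range scaling of a magnetic field advected by a rapid-change flow with arbitrary small-scale anisotropy is studied by the renormalization group and by an analysis of zero modes. The matrix of critical dimensions that governs the structure functions is obtained in the two-loop approximation, as an explicit angular average, for every order $N$ and space dimension $d$. Complex eigenvalues occur for every $N\ge2$, and Jordan cells occur as well, so that log-periodic and logarithmic corrections to the power laws are possible. In three dimensions the end of the scaling regime is located without expansion in the velocity exponent $\epsilon$. For uniaxial anisotropy of any strength and angular profile there is no dynamo for $0<\epsilon\le1$, and there is one for $\epsilon$ just above $1$. The zero mode at the threshold is found exactly and has exponent $-2$. At $\epsilon=1$ no smooth nondegenerate anisotropy of a nonhelical flow produces a dynamo.
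\end{abstract}

\pacs{47.10.+g, 47.27.$-$i, 05.10.Cc}
\maketitle

\section{Introduction}
\label{sec:intro}

In the Kolmogorov-Obukhov picture of developed turbulence, the inertial-range structure functions depend neither on the viscous scale $r_d$ nor on the integral scale $r_l$. Measured structure functions do depend on $r_l$, through factors $(r/r_l)^{q_N}$ whose exponents are nonlinear in the order $N$ \cite{Frisch}. A derivation of this anomalous scaling from the Navier-Stokes equation is still lacking.

The renormalization group (RG) and the operator-product expansion (OPE) reduce the problem to the calculation of critical dimensions: a composite operator of dimension $\Delta$ contributes a term $(r/r_l)^\Delta$ to the scaling functions \cite{Vasilev}. This program can be carried out when the velocity is Gaussian and white in time, with a spatial structure function proportional to $r^\epsilon$ \cite{Kraichnan,FGV,AAV}. For a passive magnetic field this is the Kazantsev-Kraichnan model \cite{Kazantsev}.

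For an isotropic velocity field much is known. The critical dimensions were found at order $\epsilon$ in Ref.~\cite{ALM} and at order $\epsilon^2$ in Refs.~\cite{AG,JJ}. In three dimensions the pair correlation function scales with the exact exponent \cite{Vergassola}
\begin{equation}
\zeta=-\frac{3+\epsilon}{2}+\frac32\sqrt{1-\frac{\epsilon(\epsilon+2)}{3}}\,,
\label{verg}
\end{equation}
and the steady state gives way to a dynamo at $\epsilon=1$ \cite{Kazantsev,Vergassola}. This threshold does not depend on compressibility \cite{MMV}, and rigorous estimates below it are given in Ref.~\cite{BGM}. All these results use the isotropy of the flow. Dynamo action of anisotropic flows has been studied for spatially smooth velocities, see, e.g., Ref.~\cite{SA}.

Rough flows that stay anisotropic at small scales were treated for a scalar in Ref.~\cite{AAHN}, and for the magnetic field by Hnatich, Honkonen, Jurcisin, Mazzino and Sprinc \cite{HHJMS}. The latter authors considered a two-parameter family of uniaxial flows at one loop. They found the same anomalous dimensions as for the scalar, and saw neither oscillations nor logarithms in a numerical study up to $N=51$. The effect of anisotropy at two loops was left as an open question in Ref.~\cite{AG}. To our knowledge, the range of $\epsilon$ in which the anisotropic steady state exists has not been determined either.

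In the present work the two-loop dimensions are calculated for all $N$ and $d$ and for any anisotropy. The result shows that oscillations and logarithms do appear outside the uniaxial class, and that the exponent of the magnetic energy depends on the anisotropy already in the model of Ref.~\cite{HHJMS}. It is then proved that the threshold $\epsilon=1$, and the value $\zeta=-2$ at the threshold, are nevertheless exact for uniaxial anisotropy of any strength.

\section{Kazantsev-Kraichnan model with arbitrary anisotropy}
\label{sec:model}

The solenoidal magnetic field obeys
\begin{equation}
\partial_t{\bf b}=\nu_0\triangle{\bf b}-({\bf v}\cdot\nabla){\bf b}+({\bf b}\cdot\nabla){\bf v}+{\bf f},
\label{induction}
\end{equation}
where ${\bf f}$ is a large-scale Gaussian source, white in time and independent of ${\bf v}$. The velocity is Gaussian with zero mean and
\begin{equation}
\langle v_i({\bf x},t)v_j(0,0)\rangle=\delta(t)\int_{q>m}\frac{d^dq}{q^{d+\epsilon}}\,T_{ij}({\bf k})\cos({\bf q}\cdot{\bf x}),
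\qquad {\bf k}={\bf q}/q,\quad m=1/r_l .
\label{vv}
\end{equation}
Here $0<\epsilon<2$. The matrix $T({\bf k})$ includes the amplitude and is real, symmetric, nonnegative, transverse and even in the unit vector ${\bf k}$.

We call $T$ {\em regular} if it is smooth and positive definite on the plane orthogonal to ${\bf k}$. We call it {\em uniaxial} if it is invariant under rotations about a unit vector ${\bf n}$ and under reflections in the planes containing ${\bf n}$. The model of Ref.~\cite{HHJMS},
\begin{equation}
T\propto\left[1+\alpha_1({\bf n}\cdot{\bf k})^2\right]P+\alpha_2\,P{\bf n}{\bf n}^TP,\qquad P=I-{\bf k}{\bf k}^T,\qquad \alpha_1,\alpha_2>-1,
\label{T12}
\end{equation}
has both properties.

Write $T=\sum{\bf e}{\bf e}^T$ with polarization vectors ${\bf e}\perp{\bf k}$. Let $\langle\cdots\rangle_0$ denote the integral over ${\bf k}$ and the sum over ${\bf e}$. In Secs.~\ref{sec:RG} and \ref{sec:two} we need only that $K=\langle{\bf e}{\bf e}^T\rangle_0$ is positive definite, and $T$ may contain angular delta functions.

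Apart from the diffusivity, which becomes a tensor, Eq.~(\ref{induction}) keeps its form when ${\bf x}$, ${\bf v}$ and ${\bf b}$ are multiplied by a constant matrix $G^{-1/2}$. Up to the shape of the infrared cutoff, the new correlator is again of the form (\ref{vv}), with the angular average
\begin{equation}
\av{\phi({\bf k},{\bf e})}=\left\langle({\bf k}G{\bf k})^{\epsilon/2}\,
\phi\!\left(\frac{G^{1/2}{\bf k}}{\sqrt{{\bf k}G{\bf k}}},\,G^{-1/2}{\bf e}\right)\right\rangle_0 .
\label{reduce}
\end{equation}
We choose $G$ to solve $G=\langle({\bf k}G{\bf k})^{\epsilon/2}{\bf e}{\bf e}^T\rangle_0$. For small $\epsilon$ the implicit function theorem gives $G=K+\frac\epsilon2\langle\ln({\bf k}K{\bf k})\,{\bf e}{\bf e}^T\rangle_0+O(\epsilon^2)$. With this choice
\begin{equation}
\av{{\bf e}{\bf e}^T}=I .
\label{norm}
\end{equation}

The leading terms of the OPE for functions of order $N$ come from homogeneous polynomials $F({\bf b})$ of degree $N$. Their critical dimensions are the eigenvalues of $-N(1-\epsilon/2)+\gamma^*$ \cite{HHJMS}. In Sec.~\ref{sec:two} it is shown that
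\begin{equation}
\gamma^*=-\epsilon A-\epsilon^2B+O(\epsilon^3),
\label{main}
\end{equation}
with the operators $A$ and $B$ given by Eqs.~(\ref{A}) and (\ref{B}).

The nonperturbative results concern $d=3$ and regular $T$. By a {\em dynamo} we mean exponential growth of $\langle{\bf b}^2\rangle$ at fixed $\nu_0>0$, with a rate that stays away from zero as $r_l\to\infty$. The following statements are proved in Secs.~\ref{sec:zero} and \ref{sec:range}.

(i) If $T$ is uniaxial and $0<\epsilon\le1$, or if $T$ is arbitrary and $\epsilon=1$, there is no dynamo. In the limit $r_l\to\infty$ the energy of an unforced field stays bounded for all times. For uniaxial $T$ and $\epsilon<1$ so does the energy of the forced field.

(ii) For every uniaxial $T$ there is an $\epsilon_1>1$ such that the flow is a dynamo for $1<\epsilon<\epsilon_1$.

(iii) For every uniaxial $T$ and $\epsilon$ slightly below $1$, the pair equation has exactly two homogeneous zero modes with positive spectrum. Their exponents are
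\begin{equation}
\zeta_\pm=-2\pm c_T\sqrt{1-\epsilon}+O(1-\epsilon),\qquad c_T>0 ,
\label{sqrt}
\end{equation}
and $\zeta_+$ is the counterpart of (\ref{verg}). At $\epsilon=1$ they merge into a mode known in quadratures. For the model (\ref{T12}) this mode is
\begin{equation}
\langle b_i({\bf r})b_j(0)\rangle\propto\frac{r_ir_j}{r^4}
\left[1+\frac{13\alpha_2-7\alpha_1}{18+10\alpha_1+2\alpha_2}\sin^2\theta\right]^{\frac{8\alpha_1-20\alpha_2}{13\alpha_2-7\alpha_1}},
\label{exact}
\end{equation}
where $\theta$ is the angle between ${\bf r}$ and ${\bf n}$, and a limit is understood if $13\alpha_2=7\alpha_1$.

\section{Field-Theoretic Formulation and RG Analysis}
\label{sec:RG}

We use the standard formulation \cite{AAV,HHJMS}, with the action
\[
S=\tfrac12{\bf b}'D_f{\bf b}'+{\bf b}'\left[-\partial_t{\bf b}+\nu_{0,ij}\partial_i\partial_j{\bf b}-({\bf v}\cdot\nabla){\bf b}+({\bf b}\cdot\nabla){\bf v}\right]-\tfrac12{\bf v}D_v^{-1}{\bf v},
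\]
where $D_f$ and $D_v$ are the correlators of ${\bf f}$ and ${\bf v}$. When a magnetic line of momentum ${\bf p}$ absorbs a velocity mode $(q{\bf k},{\bf e})$, its vector index is acted on by
\begin{equation}
i(q\sigma-{\bf e}\cdot{\bf p}),\qquad \sigma={\bf e}{\bf k}^T,\qquad\sigma^2=0 .
\label{vertex}
\end{equation}
The self-energy is exhausted by its one-loop graph. By (\ref{norm}) and (\ref{vertex}) it adds $m^{-\epsilon}\delta_{ij}/2\epsilon$ to the diffusivity.

In the minimal subtraction scheme with scale $\mu$ we therefore have $\mu^\epsilon\nu_{ij}=\mu^\epsilon\nu_{0,ij}+\delta_{ij}/2\epsilon$. This tensor becomes isotropic as $\mu\to0$ whatever the bare one is, so we may put $\nu_{ij}=\nu\delta_{ij}$. For the charge $g=\mu^{-\epsilon}/2\nu$ we obtain exactly
\begin{equation}
\beta(g)=-g(\epsilon-g),\qquad g_*=\epsilon .
\label{beta}
\end{equation}
We set $\mu=m$, so that the dressed diffusivity equals $\nu$.

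The polynomials of degree $N$ mix only among themselves, and the source does not enter their counterterms \cite{HHJMS}. These counterterms can thus be read off from the one-point average in a uniform background field ${\bf b}_0$,
\[
\langle{\bf b}^{\otimes N}\rangle=\Gamma\,{\bf b}_0^{\otimes N},\qquad \Gamma=1+g\Gamma_1+g^2\Gamma_2+\cdots .
\]
The graphs of $\Gamma_n$ consist of $N$ dressed lines that start with zero momenta and undergo $n$ successive exchanges of velocity modes. Each exchange joins two different lines. The time integration after it gives the factor $1/(\nu\sum_ip_i^2)$.

\section{Two-Loop Critical Dimensions of Composite Operators}
\label{sec:two}

Let $\sigma_i$ denote $\sigma$ acting on line $i$. A single exchange has numerator $q^2\sigma_i\sigma_j$ and $\sum p^2=2q^2$. Hence, with no finite part,
\[
\Gamma_1=A/\epsilon,\qquad A=\sum_{i<j}\av{\sigma_i\sigma_j}.
\]

Let primes mark the second exchange, and put
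\[
s=q'/q,\qquad c={\bf k}\cdot{\bf k}',\qquad y={\bf k}'\cdot{\bf e},\qquad y'={\bf k}\cdot{\bf e}' .
\]
The second pair of lines has two, one or no lines in common with the first pair $(i,j)$. By (\ref{vertex}) the corresponding integrands are
\begin{equation}
\frac{(s\sigma'_i-y')(s\sigma'_j-y')\sigma_i\sigma_j}{1+2cs+s^2},\qquad
\frac{s(s\sigma'_i-y')\sigma'_l\,\sigma_i\sigma_j}{1+cs+s^2},\qquad
\frac{s^2\sigma'_l\sigma'_n\,\sigma_i\sigma_j}{1+s^2}.
\label{graphs}
\end{equation}
They are summed over pairs $i<j$, over ordered triples of distinct lines, and over ordered pairs of disjoint pairs, respectively. The first integrand is bounded near $c=-1$, $s=1$, because $\sigma'\sigma=y\,{\bf e}'{\bf k}^T$ and $y^2,y'^2=O(1-c^2)$.

Let $\Phi(s)$ be the sum of all these terms, averaged over both modes. This double average is denoted by $\avv{\cdots}$. Then $\Phi(\infty)=A^2$, and $\Phi(0)=A$ by (\ref{norm}). Integration over the smaller of the two wave numbers gives
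\begin{align*}
\Gamma_2&=\int_1^\infty\!\!\int_1^\infty\frac{dq\,dq'}{(qq')^{1+\epsilon}}\,\Phi(q'/q)
=\frac1{2\epsilon}\left[\int_1^\infty\frac{ds}{s^{1+\epsilon}}\Phi+\int_0^1\frac{ds}{s^{1-\epsilon}}\Phi\right]
=\frac{A^2+A}{2\epsilon^2}+\frac{B}{2\epsilon}+O(1),\\
B&=\int_1^\infty\frac{ds}{s}\,[\Phi(s)-\Phi(\infty)]+\int_0^1\frac{ds}{s}\,[\Phi(s)-\Phi(0)] .
\end{align*}
To this order the renormalization matrix $Z$ is unity plus the pole part of $\Gamma$. Thus $Z^{-1}\partial_gZ=A/\epsilon+g(A/\epsilon^2+B/\epsilon)+O(g^2)$. With (\ref{beta}) the poles cancel in
\[
\gamma=\beta Z^{-1}\partial_gZ=-gA-g^2B+O(g^3),
\]
and Eq.~(\ref{main}) follows at $g=g_*$.

The subtracted integral that defines $B$ is elementary:
\[
\frac{a_0+a_1s+a_2s^2}{1+2cs+s^2}\;\longmapsto\;(a_1-ca_0-ca_2)\,\frac{\arccos c}{\sqrt{1-c^2}} .
\]
The third term of (\ref{graphs}) gives zero. For the second term $c$ is replaced by $c/2$. In both remaining terms the factor $a_1-ca_0-ca_2$ is odd under ${\bf k}'\to-{\bf k}'$, so $\arccos c$ may be replaced by $-\arcsin c$.

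It is convenient to let the matrices act on the polynomials $F({\bf b})$. We write $\partial={\bf e}\cdot\partial/\partial{\bf b}$, $\partial'={\bf e}'\cdot\partial/\partial{\bf b}$ and
\[
h(c)=\frac{\arcsin c}{\sqrt{1-c^2}} .
\]
The result, for all $N$, $d$ and $T$, is
\begin{align}
A&=\frac12\av{({\bf k}\cdot{\bf b})^2\,\partial^2},\label{A}\\
B&=\frac12\avv{h(c)\,({\bf k}\cdot{\bf b})^2\left[c\,y^2\partial'^2+2yy'\,\partial\partial'+c\,y'^2\partial^2\right]}
+\avv{h\!\left(\frac c2\right)({\bf k}\cdot{\bf b})^2({\bf k}'\cdot{\bf b})\left[\frac{c\,y}{2}\,\partial'+y'\partial\right]\partial\partial'} .
\label{B}
\end{align}
In $A$ the average (\ref{reduce}) has to be kept to first order in $\epsilon$, and in $B$ to zeroth order.

As a check, take the isotropic case with $d=3$. Here $c$ is uniformly distributed and ${\bf e}{\bf e}^T$ is replaced by $\frac32P$. On operators of rank $l$, the first term of (\ref{B}) is by symmetry a combination of $N(N-1)$ and $Q=(N-l)(N+l+1)$. The second term is $N-2$ times such a combination. Let $j_n=\int_0^1h(c/2)\,c\,(1-c^2)^ndc$, so that
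\[
j_1=\tfrac23\sqrt3\,\pi-\tfrac{32}{9},\qquad j_2=\tfrac{656}{75}-\tfrac85\sqrt3\,\pi .
\]
The first term has eigenvalue $1/3$ on ${\bf b}^2$ and trace $6/25$ for $N=2$. The second has trace $9j_2/4$ for $N=3$ and grows as $3(j_1+3j_2)N^3/140$ on $|{\bf b}|^N$. These four numbers give
\[
B_{Nl}=-\frac{7N(N-1)}{750}+\frac{22Q}{375}+\frac{3(N-2)}{280}\left[(j_2-2j_1)N(N-1)+(4j_1+5j_2)Q\right],
\]
which is the corrected result of Ref.~\cite{AG}.

Consider now $N=2$ and regular $T$. The map $X\mapsto\av{({\bf k}X{\bf k})\,{\bf e}{\bf e}^T}$ sends nonzero nonnegative matrices to positive ones and leaves $I$ fixed. By the Perron-Frobenius theorem, $1$ is therefore the simple leading eigenvalue of $A$ for every anisotropy. Let ${\bf b}W{\bf b}$ be its eigenoperator, $W=\av{({\bf e}W{\bf e})\,{\bf k}{\bf k}^T}$. First-order perturbation theory in $B$ gives the exponent of the pair correlation function,
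\begin{equation}
\zeta=-\epsilon-\frac{2\epsilon^2}{\tr W}\avv{h(c)\left[c\,y'^2\,{\bf e}W{\bf e}+yy'\,{\bf e}W{\bf e}'\right]}+O(\epsilon^3).
\label{zeta2}
\end{equation}

For the model (\ref{T12}) with $d=3$ this can be evaluated in closed form on the line $\alpha_1=7t$, $\alpha_2=2t$. There the angular mean of the right-hand side of (\ref{T12}) is $\kappa I$ with $\kappa=\frac23(1+3t)$, and $W=I+w\,{\bf n}{\bf n}^T$ with $w=14t/(7+19t)$. The mean of the square bracket in (\ref{zeta2}) at fixed $c$ is
\[
\frac{c(1-c^2)}{\kappa^2}\left\{1+6t+\Bigl(7+\frac{14c^2}{3}\Bigr)t^2+w\Bigl[\frac13+\frac{32-10c^2}{15}\,t+\frac{443-240c^2}{105}\,t^2\Bigr]\right\}.
\]
Since $\int_0^1h\,c(1-c^2)dc=2/9$ and $\int_0^1h\,c^3(1-c^2)dc=26/225$, we obtain for all $t>-1/7$
\begin{equation}
\zeta=-\epsilon-\left[\frac13+\frac{128\,t^3}{15(1+3t)^2(21+71t)}\right]\epsilon^2+O(\epsilon^3).
\label{line}
\end{equation}
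Thus the exponent (\ref{verg}) is not universal. In the scalar problem the corresponding anomalous dimension is exactly $-\epsilon$ for any anisotropy, because the mean dissipation rate is fixed by the source \cite{AAHN}.

We turn to the departures from power laws sought in Refs.~\cite{AAHN,HHJMS}. In $d=3$ take a sum of four independent shear flows $v_1(x_2)$, $v_2(x_3)$, $v_3(x_1)$ and $v_3(x_2)$, with weights $1$, $1$, $\lambda$ and $1-\lambda$, where $0\le\lambda\le1$. Condition (\ref{norm}) holds. For any two modes either $c=0$ or $y=y'=0$, so $B=0$, while
\[
A=\frac12\left\{b_2^2\frac{\partial^2}{\partial b_1^2}+b_3^2\frac{\partial^2}{\partial b_2^2}+\left[\lambda b_1^2+(1-\lambda)b_2^2\right]\frac{\partial^2}{\partial b_3^2}\right\}.
\]
On the operators $b_1^2$, $b_2^2$, $b_3^2$ this is the companion matrix of $(x-1)(x^2+x+\lambda)$. Besides the leading eigenvalue we therefore have
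\begin{equation}
\gamma^*_\pm=\frac\epsilon2\left(1\pm\sqrt{1-4\lambda}\right)+O(\epsilon^3),\qquad\lambda\ne\tfrac14 .
\label{complex}
\end{equation}
For $\lambda>1/4$ these are complex, and they produce corrections of the form $(r/r_l)^{{\rm Re}\Delta}\cos[{\rm Im}\Delta\,\ln(r/r_l)+{\rm const}]$. At $\lambda=1/4$ the companion matrix has a Jordan cell, which produces $(r/r_l)^\Delta\ln(r/r_l)$.

Complex dimensions occur for every $N\ge2$. For $\lambda=1$ the substitution $b_j\to e^{2\pi ij/3}b_j$ multiplies $A$ by a nontrivial cube root of unity, so the spectrum is invariant under rotation by $2\pi/3$. The spectrum is not zero, since $\tr A^3>0$. Indeed, $A$ has nonnegative entries in the basis of monomials and contains the cycle $b_1^N\to b_1^{N-2}b_2^2\to b_1^{N-2}b_3^2\to b_1^N$.

Neither effect depends on the singular form of this example or on the truncation in $\epsilon$. Nonreal eigenvalues survive any small perturbation. If the perturbation respects the three coordinate reflections, the $3\times3$ block stays closed and cyclic, and its discriminant still changes sign. A Jordan cell then appears at some $\lambda$ near $1/4$. Both effects therefore occur for regular $T$.

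\section{Zero Modes of the Pair Correlation Function}
\label{sec:zero}

From now on $d=3$, $T$ is regular, and the original coordinates are used. For symmetric tensors we write $X[{\bf w}]=X_{ij}w_iw_j$, $X:Y=X_{ij}Y_{ij}$ and
\[
(X\times Y)_{ij}=\varepsilon_{ikl}\varepsilon_{jmn}X_{km}Y_{ln}.
\]
The mixed discriminant $X:(Y\times Z)$ is symmetric in its three arguments. We shall often use the fact that the divergence of a homogeneous vector field of degree $-2$ has zero integral over the unit sphere.

Let $C({\bf r})$ be the symmetric, and hence even, part of $\langle b_i({\bf r})b_j(0)\rangle$. The other part evolves separately and carries no energy. Writing the nonlinearity in (\ref{induction}) as $\nabla\times({\bf v}\times{\bf b})$ and averaging, we obtain for $m=0$
\begin{equation}
\partial_tC=MC+2\nu_0\triangle C+C^f,\qquad (MC)_{ij}=\varepsilon_{ikl}\varepsilon_{jmn}\partial_k\partial_m(D\times C)_{ln}.
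\label{pair}
\end{equation}
Here $C^f$ is the correlator of the source and $D({\bf r})=\int d^3q\,q^{-3-\epsilon}\,T\,(1-\cos{\bf q}\cdot{\bf r})$. The tensor $D$ is homogeneous of degree $\epsilon$, and it is smooth and positive definite for ${\bf r}\ne0$. On a transverse spectrum $X({\bf p})$ the operator acts as the principal-value integral
\begin{equation}
(MX)({\bf p})[{\bf w}]=\int\frac{d^3q}{q^{3+\epsilon}}\sum_{\bf e}\left\{X({\bf p}-{\bf q})[({\bf p}\times{\bf w})\times{\bf e}]-({\bf p}\cdot{\bf e})^2X({\bf p})[{\bf w}]\right\}.
\label{jump}
\end{equation}
Inequalities between spectra will refer to quadratic forms on the plane orthogonal to ${\bf p}$.

Equation (\ref{jump}) implies a {\em maximum principle}: if a smooth spectrum $X\ge0$ is not identically zero, and $X({\bf p})[{\bf w}]=0$ for some nonzero ${\bf w}\perp{\bf p}$, then $(MX)({\bf p})[{\bf w}]>0$. Indeed, the integrand is then nonnegative. For almost every ${\bf q}$ the vectors $({\bf p}\times{\bf w})\times{\bf e}$ and ${\bf p}-{\bf q}$ span the whole space, so the integral can vanish only if $X\equiv0$.

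The differential operator in (\ref{pair}) is Saint-Venant's operator of linear elasticity, which annihilates symmetrized gradients $\nabla_s{\bf u}$. We therefore study the system
\begin{equation}
D\times C=\nabla_s{\bf u}-\Lambda\,r^{\epsilon+\zeta}I,\qquad\partial_jC_{ij}=0 .
\label{system}
\end{equation}
The unknowns are a number $\Lambda$ and an odd vector field ${\bf u}$, homogeneous of degree $a=1+\epsilon+\zeta$. Then $C$ has degree $\zeta$. Only $a$ close to zero will be needed. The Fourier transform of $r^{\epsilon+\zeta}$ is positive, so for real parameters
\begin{equation}
M\hat C=c_0\,\Lambda\,p^{-1-\epsilon-\zeta}P,\qquad c_0>0,
\label{MC}
\end{equation}
where $P$ now projects orthogonally to ${\bf p}$. Solutions with $\Lambda=0$ are zero modes.

The algebraic equation $D\times C=S$ is solved by
\[
C={\cal C}(S)=\left[\tfrac12\tr(DS)\,D-DSD\right]/\det D ,
\]
as is seen by transforming $D$ to $I$. The principal part of $\partial_j{\cal C}_{ij}(\nabla_s{\bf u})$ is $-D_{ik}D_{jl}\partial_j\partial_lu_k/(2\det D)$. On the unit sphere this is a strongly elliptic operator, of index zero. With the extra unknown $\Lambda$, the system (\ref{system}) has index one.

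Let us first construct the exact mode. For uniaxial $T$ we use spherical coordinates $(r,\theta,\varphi)$ and cylindrical coordinates $(\rho,\varphi,z)$ with axis ${\bf n}$. By symmetry $D_{\theta\varphi}=0$, and $D_{\theta\theta}=D_{\varphi\varphi}$ on the axis. On the unit sphere define
\begin{equation}
R_2=\exp\int_{\pi/2}^\theta\Bigl(\frac{D_{\varphi\varphi}}{D_{\theta\theta}}-1\Bigr)\cot\theta\,d\theta,\qquad
f=\frac{R_2}{D_{\theta\theta}},\qquad R_1=fD_{\varphi\varphi},\qquad
H=R_2\sin^2\theta+\cos\theta\int_\theta^{\pi/2}\!R_1\sin\theta\,d\theta .
\label{H}
\end{equation}
These functions are smooth, positive and symmetric about the equator. From
\begin{equation}
R_2'=(R_1-R_2)\cot\theta
\label{codazzi}
\end{equation}
it follows that $H''+H=R_1$ and $H+H'\cot\theta=R_2$. We extend $H$ to a homogeneous function of degree $1$ and $f$ to one of degree $-3-\epsilon$. Then $R_1$ and $R_2$ are the $\theta\theta$ and $\varphi\varphi$ components of $r\nabla\nabla H$, and the other components vanish. Thus $H$ is convex: it is the support function of a body of revolution with principal radii $R_1$ and $R_2$. Since $(D\times{\bf r}{\bf r}^T)[{\bf w}]=D[{\bf r}\times{\bf w}]$, we have for every $\epsilon$
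\begin{equation}
D\times(f\,{\bf r}{\bf r}^T)=\nabla\nabla H .
\label{key}
\end{equation}
The divergence of $f\,{\bf r}{\bf r}^T$ is $(1-\epsilon)f\,{\bf r}$. Hence at $\epsilon=1$
\begin{equation}
C_0=f\,{\bf r}{\bf r}^T,\qquad {\bf u}=\nabla H,\qquad\Lambda=0,\qquad\zeta=-2
\label{C0}
\end{equation}
solves (\ref{system}). Its spectrum is $\hat C_0({\bf p})=\pi\int d\Omega\,f\,{\bf r}{\bf r}^T\delta({\bf p}\cdot{\bf r})>0$. Here and below $\int d\Omega$ is taken over the unit sphere.

For the model (\ref{T12}) at $\epsilon=1$ we have $D\propto\langle{\bf e}{\bf e}^T|{\bf k}\cdot{\bf r}|\rangle_0$. Up to a common factor this gives
\[
D_{\theta\theta}=18+10\alpha_1+2\alpha_2+(13\alpha_2-7\alpha_1)\sin^2\theta,\qquad
D_{\varphi\varphi}-D_{\theta\theta}=(2\alpha_1-14\alpha_2)\sin^2\theta ,
\]
and (\ref{H}) yields Eq.~(\ref{exact}).

By (\ref{key}) and the symmetry of the mixed discriminant, any solution of (\ref{system}) with uniaxial $T$ satisfies, on the unit sphere,
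\begin{equation}
C:\nabla\nabla H=f\,(D\times C)[{\bf r}]=f\,(a\,{\bf u}\cdot{\bf r}-\Lambda).
\label{pairing}
\end{equation}
To extract the sign of $\Lambda$ we need the following inequality. {\em Let $0<\delta<1$, and let $C\ne0$ be even, divergence-free, smooth away from the origin and homogeneous of degree $-2+\delta$, with $\hat C\ge0$. Then}
\begin{equation}
\int d\Omega\,\rho^{-\delta}\,C:\nabla\nabla H>0 .
\label{ineq}
\end{equation}

To prove it, note that $\partial_\rho H=0$ on the axis and $\partial_zH=0$ on the equator. Integration by parts then gives
\[
H(\rho,z)=\int_0^\infty dt\,\partial_\rho^2H(t,1)\,\max(\rho,t|z|).
\]
The weight is positive, so it suffices to treat each function $\max(\rho,t|z|)$ separately. A rescaling of $z$ preserves the hypotheses on $C$ and multiplies the spherical integral of a function of degree $-3$ by a constant. We may therefore take $H=\max(\rho,|z|)$.

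On the support of $\nabla\nabla H$ we then have $\rho=H$, so that
\[
\rho^{-\delta}\nabla\nabla H=\nabla(H^{-\delta}\nabla H)+\delta\,E,\qquad E=H^{-1-\delta}\,\nabla H\,\nabla H^T .
\]
Contracted with $C$, the first term is the divergence of a field of degree $-2$ and drops out. For the second we use the spherical Parseval formula \cite{Koldobsky}: for even homogeneous functions whose degrees lie in $(-3,0)$ and add up to $-3$,
\[
(2\pi)^3\int d\Omega\,C:E=\int d\Omega\,\hat C:\hat E .
\]
Since $C$ is smooth, the formula extends by approximation to our bounded $E$. It remains to show that $\hat E({\bf p})$ is positive definite on the plane orthogonal to ${\bf p}$, for almost all ${\bf p}$.

Take ${\bf p}=(1,0,x)$ with $x>0$, and integrate first over the side and the two ends of the cylinder $H=R$. By reflection symmetry the form is diagonal in the basis $(0,1,0)$, $(x,0,-1)$. Its two entries are
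\[
\frac{4\pi\Psi(x)}{x}\qquad\mbox{and}\qquad
4\pi\int_0^\infty\frac{dR}{R^{\delta}}\left[J_1(R)\cos xR+xJ_1'(R)\sin xR\right]=4\pi\left[(1-x^2)\Psi'+\delta x\Psi\right],
\]
where, by Poisson's integral for $J_1$ and up to a positive factor,
\[
\Psi(x)=\int_0^\infty\frac{dR}{R^{1+\delta}}J_1(R)\sin xR\;\propto\int_{-1}^1d\xi\,\sqrt{1-\xi^2}\;{\rm sgn}(x-\xi)\,|x-\xi|^{\delta-1}.
\]
The last expression shows that $\Psi>0$ for $x>0$, that $\Psi'$ is locally integrable, and that $\Psi'<0$ for $x>1$. This settles the first entry, and also the second one for $x>1$.

For $x<1$ the Weber-Schafheitlin integral \cite{GR} gives, with a constant $\Psi_0>0$,
\[
\frac{\Psi}{\Psi_0}=x\,{}_2F_1\Bigl(1-\frac\delta2,-\frac\delta2;\frac32;x^2\Bigr)=x-\sum_{n\ge1}\frac{c_nx^{2n+1}}{2n+1},\qquad
c_1=\delta-\frac{\delta^2}2,\qquad\frac{c_{n+1}}{c_n}=\frac{(2n+2-\delta)(2n-\delta)}{(2n+2)(2n+1)} .
\]
Therefore
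\[
\frac{(1-x^2)\Psi'+\delta x\Psi}{\Psi_0}=1-\Bigl(1-\frac{\delta^2}{2}\Bigr)x^2+\sum_{n\ge1}\Bigl[\frac{2n+1-\delta}{2n+1}\,c_n-c_{n+1}\Bigr]x^{2n+2}.
\]
Every square bracket is positive, and hence so is the whole expression. This proves (\ref{ineq}).

Now set $\zeta=-1-\epsilon$, so that $a=0$. We call a solution of (\ref{system}) {\em admissible} if $\hat C>0$ and $\Lambda\le0$. We shall show that one exists in both cases of statement (i), by continuation along $T_\tau=(1-\tau)P+\tau T$, $0\le\tau\le1$. Note that $C=0$ forces $\Lambda=0$, by the $rr$ component of (\ref{system}), and then ${\bf u}=0$, since ${\bf u}$ is odd and of degree zero.

At $\tau=0$ take the isotropic tensor $C$ with radial component $r^\zeta$ and transverse components $(1+\zeta/2)r^\zeta$. It is divergence-free and has a positive spectrum. It solves (\ref{system}) with ${\bf u}\propto{\bf r}/r$ and with $-\Lambda$ equal to a positive multiple of $1-\epsilon$. It is therefore admissible.

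The set of $\tau$ with an admissible solution is closed. Normalize $\|{\bf u}\|_{L^2}+|\Lambda|=1$. Elliptic estimates give a smooth limit with $C\ne0$, $\hat C\ge0$ and $\Lambda\le0$. By (\ref{MC}) and the maximum principle, $\hat C>0$.

To see that the set is open, observe first that an admissible solution spans the whole solution space. Otherwise it would lie in a plane of solutions, in the interior of the sector $\hat C\ge0$. On at least one of the two edges of that sector $\Lambda\le0$, while $\hat C$ touches zero there. This contradicts the maximum principle.

Since the index is one and the kernel is one-dimensional, the operator is onto. Its kernel thus depends analytically on $\tau$, $\epsilon$ and $\zeta$, and the inequality $\hat C>0$ persists under small changes. So does $\Lambda<0$. For uniaxial $T$ and $\epsilon<1$, Eqs.~(\ref{pairing}) and (\ref{ineq}) with $\delta=1-\epsilon$ give $\Lambda<0$, and the continuation is complete.

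For $\epsilon=1$ and arbitrary $T$ it remains to examine the neighborhood of a point where $\Lambda=0$. Put $S=\nabla_s{\bf u}$. The field $C{\bf u}$ has degree $-2$, so $\int d\Omega\,C:S=0$. On the unit sphere $C={\cal C}(S)-\Lambda\,{\cal C}(I)$ and ${\cal C}(I):S=\tr{\cal C}(S)$. Hence
\begin{equation}
\Lambda\int d\Omega\left[\tr C+\Lambda\tr{\cal C}(I)\right]=\int d\Omega\,\frac{\frac12(\tr\tilde S)^2-\tr\tilde S^2}{\det D},\qquad\tilde S=D^{1/2}SD^{1/2}.
\label{alex}
\end{equation}
Because $S[{\bf r}]=0$, we have $\tilde S_{11}=0$ in an orthonormal frame whose first axis is along $D^{-1/2}{\bf r}$. The numerator then equals
\[
-\tfrac12(\tilde S_{22}-\tilde S_{33})^2-2\left(\tilde S_{12}^2+\tilde S_{13}^2+\tilde S_{23}^2\right)\le0,
\]
which is a case of Alexandrov's inequality for mixed discriminants \cite{Schneider}. The Parseval formula gives $\int d\Omega\,\tr C>0$. Thus a small $\Lambda$ cannot be positive, and the continuation is complete in this case too.

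Finally, we return to uniaxial $T$ and expand the analytic function $\Lambda(\epsilon,\zeta)$ about the solution (\ref{C0}). Let $s=-2-\zeta$, so that $a=\epsilon-1-s$. The field $H^sC\nabla H$ has degree $-2$. Integrating its divergence and using (\ref{pairing}), we find
\[
\Lambda\int d\Omega\,H^sf=(\epsilon-1)\int d\Omega\,H^sf\,{\bf u}\cdot{\bf r}+s\int d\Omega\,H^{s-1}\left(C[\nabla H]-fH\,{\bf u}\cdot{\bf r}\right).
\]
For the solution (\ref{C0}), ${\bf u}\cdot{\bf r}=H$ and $C[\nabla H]=fH^2$. At that point, therefore, $\partial_\zeta\Lambda=0$ and $\partial_\epsilon\Lambda>0$.

Two differentiations of (\ref{MC}) now give $M\partial_\zeta^2\hat C=c_0(\partial^2_\zeta\Lambda)P$, where
\[
\partial_\zeta^2\hat C=\hat C_0\ln^2p+O\bigl((1+|\ln p|)/p\bigr).
\]
The ratio of $\partial_\zeta^2\hat C[{\bf w}]$ to $\hat C_0[{\bf w}]$ thus attains a minimum. Subtracting the corresponding multiple of $\hat C_0$ and applying the maximum principle, we get $\partial_\zeta^2\Lambda>0$. Consequently
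\begin{equation}
\Lambda=\Lambda_1(\epsilon-1)+\Lambda_2s^2+O\left(|\epsilon-1|^2+|\epsilon-1||s|+|s|^3\right),\qquad\Lambda_1,\Lambda_2>0 .
\label{Lambda}
\end{equation}
The zeros of this function are given by (\ref{sqrt}) with $c_T^2=\Lambda_1/\Lambda_2$.

There is no third zero mode with positive spectrum. Two such modes of equal degree are proportional by the maximum principle. For three modes of increasing degrees, a combination $\hat C_1+\hat C_3-{\rm const}\cdot\hat C_2\ge0$ would touch zero, which the same principle forbids. This proves (iii).

\section{Range of Existence of the Steady State}
\label{sec:range}

We now restore $\nu_0>0$ and $m>0$. Let $M_m$ be the operator (\ref{jump}) with the integration restricted to $q>m$. It is the difference of a gain term, which preserves positivity, and a scalar loss term. The solution of the pair equation is the sum of the iteration series in the gain term. The initial spectrum and $\hat C^f$ are taken to be bounded and rapidly decreasing.

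To prove (i), take an admissible solution $\hat C_*$, whose degree is $-2+\epsilon$. Put $X=\chi(p/R)\hat C_*$, where $\chi$ is smooth, $0<\chi\le1$, $\chi(x)=1$ for $x\le1$, and $\chi(x)=x^{-1-3\epsilon/2}$ for large $x$. Then $X$ is integrable.

For $p\le R$, Eq.~(\ref{jump}) gives $MX\le M\hat C_*=c_0\Lambda P$. For $p\ge R$ it gives $MX\le{\rm const}\,R^{-\epsilon}p^2X$. To check the latter, scale $R$ to $1$. The region $|{\bf p}-{\bf q}|<p/2$ then contributes $O(p^{2-\epsilon/2})X$, and the rest contributes $O(p^{2-\epsilon})X$. Hence, for large enough $R$,
\[
(M-2\nu_0p^2)X\le c_0\Lambda P\quad(p\le R),\qquad (M-2\nu_0p^2)X\le-\nu_0p^2X\quad(p\ge R).
\]

The infrared cutoff changes these expressions by
\begin{equation}
(M_m-M)X=O(m^{2-\epsilon})\,X .
\label{cutoff}
\end{equation}
For $p\ge2m$ this follows from Taylor's formula, whose linear term drops out by parity. For $p\le2m$ it follows from the homogeneity of $X$.

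A large multiple of $X\exp({\rm const}\,m^{2-\epsilon}t)$ is therefore a supersolution of the unforced equation. When $\Lambda<0$ it is a supersolution of the forced equation as well. It bounds every partial sum of the iteration series, so that
\[
\langle{\bf b}^2\rangle\le{\rm const}\cdot\exp\left({\rm const}\;r_l^{\epsilon-2}\,t\right),
\]
with constants independent of $r_l$ and $t$. This proves (i).

To prove (ii) we construct a growing subsolution. Let $\epsilon=1+\eta^2$ with small $\eta>0$, and put $\omega=c_T\eta$ and $x=\omega\ln p$. From the analytic family of solutions of (\ref{system}) form
\[
Y={\rm Re}\,\hat C\big|_{\zeta=-2+i\omega}+\tfrac12\hat C\big|_{\zeta=-2}=\left(\cos x+\tfrac12\right)\hat C_0+O(\eta/p).
\]
By (\ref{Lambda}), $\Lambda=O(\eta^3)$ for the first term and $\Lambda=\Lambda_1\eta^2+O(\eta^4)$ for the second. By (\ref{MC}), therefore, $MY\ge{\rm const}\,\eta^2p^{1-\epsilon}P$ for all ${\bf p}$, with a positive constant.

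Next let $V=Y-2\psi(x)\hat C_0$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi=0$ for $|x|\le3$, and $\psi=1$ for $|x|\ge4$. Then $V>0$ near $x=0$, and $V\le-\hat C_0/10$ for $|x|\ge2.3$. By (\ref{jump}), $M(\psi\hat C_0)=O(p^{1-\epsilon})$ everywhere. For $|x|\le2.7$ this bound acquires a factor exponentially small in $1/\eta$, because only wave numbers differing from $p$ by a factor of at least $e^{0.3/\omega}$ contribute.

Choose $\gamma_0$ and $\nu_0$ so that $\gamma_0=p^{2-\epsilon}$ at $x=-2.5$ and $2\nu_0p^2=p^{2-\epsilon}$ at $x=2.5$. The ratio $(\gamma_0+2\nu_0p^2)/p^{2-\epsilon}$ is then exponentially small for $|x|\le2.3$ and exponentially large for $|x|\ge2.7$.

Consider the expression $MV-(\gamma_0+2\nu_0p^2)V$. For $|x|\le2.3$ its first term is positive and dominates. For $2.3\le|x|\le2.7$ both terms are positive. For $|x|\ge2.7$ the second term is positive and dominates. For small fixed $\eta$ the expression thus exceeds a positive multiple of $\hat C_0$. As in (\ref{cutoff}), the cutoff changes it by $O(m^{2-\epsilon})\hat C_0$. So for all small $m$
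\[
(M_m-2\nu_0p^2)V\ge\gamma_0V .
\]

Let the initial spectrum be continuous and positive on the shell $|x|\le2.3$. Choose $\lambda>0$ with $\lambda V\le\hat C(0)$, and put $U=\lambda e^{\gamma_0t}V-\hat C(t)$. Outside the shell $U\le0$ at all times, since $V<0\le\hat C(t)$ there. Inside the shell $\partial_tU\le(M_m-2\nu_0p^2)U$, and the part of the gain term coming from outside is nonpositive. The remaining part is a bounded positive operator, so Gronwall's inequality gives $U\le0$.

The magnetic energy therefore grows at least as fast as $e^{\gamma_0t}$, with $\gamma_0$ independent of $r_l$. A rescaling of lengths and times extends this to any $\nu_0>0$, with $\gamma_0\propto\nu_0^{-(2-\epsilon)/\epsilon}$. This proves (ii).

The mirror planes in the definition of a uniaxial flow cannot be dropped from (ii). If $\Lambda=0$ at $\epsilon=1$, equality in (\ref{alex}) forces $C=f\,{\bf r}{\bf r}^T$ for some function $f$. Then $S{\bf r}=0$, and hence ${\bf u}=\nabla({\bf u}\cdot{\bf r})$. For a flow that is merely axisymmetric, uniqueness makes ${\bf u}\cdot{\bf r}$ axisymmetric, so that $fD_{\theta\varphi}=0$. The linear equation (\ref{codazzi}) shows that $f$ has no zeros off the axis. An axisymmetric flow with $D_{\theta\varphi}\not\equiv0$ therefore has $\Lambda<0$. By continuity it is not a dynamo for $\epsilon$ slightly above $1$.

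\section{Conclusions}

The anomalous dimensions of the anisotropic Kazantsev-Kraichnan model, previously known at one loop for uniaxial flows, have been obtained at two loops for all $N$, $d$ and $T$, Eqs.~(\ref{main}), (\ref{A}) and (\ref{B}). At this order even the exponent of the pair correlation function depends on the anisotropy.

Complex dimensions and Jordan cells both occur. The flows that exhibit them are not uniaxial, so there is no conflict with the numerical findings of Ref.~\cite{HHJMS}. These statements belong to the $\epsilon$ expansion, and the amplitudes of the corresponding corrections depend on the forcing.

The results on the threshold are nonperturbative both in $\epsilon$ and in the anisotropy. For every regular uniaxial flow in three dimensions, and in particular for all admissible $\alpha_1$ and $\alpha_2$, the forced magnetic energy stays bounded for $0<\epsilon<1$ as $r_l\to\infty$. The dynamo sets in exactly at $\epsilon=1$, where $\zeta=-2$.

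Two questions remain open. Growth has been proved in an interval $1<\epsilon<\epsilon_1$ whose length depends on $T$, and not all the way to $\epsilon=2$. For flows that are not uniaxial, absence of a dynamo has been proved at $\epsilon=1$, but not throughout $0<\epsilon<1$.

\end{document}
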